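\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathsf h}
\newcommand{\Sh}{\widehat S}
\newcommand{\Ytw}{Y^{\mathsf{tw}}}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Current relations for classical twisted Yangians]{Twisted Yangians of classical symmetric pairs\\ and Drinfeld type current relations}
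\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the twisted Yangians of types AIII, BDI, CI, CII and DIII by Drinfeld type current relations, without assuming that the symmetric pair is quasi-split. In particular we treat $(\mf o_{p+q},\mf o_p\oplus\mf o_q)$ for all $p$ and $q$, where the work of Regelskis covers $|p-q|\le2$. The currents are explicit series in a block Gaussian decomposition of the generating matrix. One list of relations serves all five types and all admissible block sizes, and Serre relations are needed only for the zero modes. As types AI and AII are known, every classical symmetric pair with a nontrivial involution now has a current presentation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The twisted Yangian of a classical symmetric pair can be defined by a reflection equation for a generating matrix $S(u)$. This is due to Olshanski \cite{Ol92} in types AI and AII, to Molev and Ragoucy \cite{MR02} in type AIII, and to Guay and Regelskis \cite{GR16} in types B, C, D. It is natural to ask for a second presentation by currents, similar to Drinfeld's presentation of the Yangian \cite{Dr88}.

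Lu, Wang and Zhang found such presentations for the split pairs \cite{LWZ25a,LWZ25b}, and Lu and Zhang for the quasi-split pairs \cite{LZ25}. These papers match the currents with $S(u)$ in type AI and in quasi-split type AIII. Regelskis did so for the split pairs of types B, C, D \cite{Re26a}, and then for $(\mf o_{2n},\mf o_{n-1}\oplus\mf o_{n+1})$ \cite[Thm.~5.2]{Re26b}. That theorem finished the classical quasi-split list, and it is our starting point.

Less is known when the Satake diagram has black nodes. Lu, Peng, Tappeiner, Topley and Wang \cite[Thm.~A]{LPTTW} gave parabolic presentations in types AI and AII, following those of Brundan and Kleshchev for $Y(\mf{gl}_N)$ \cite{BK05}; see \cite{CJLM25} for untwisted types B and C. We know of no current presentation for any other family with black nodes. Lu's classification of twisted Yangians \cite{Lu26b} applies to all pairs, but for the relations outside the quasi-split case it refers to the $J$ presentation of \cite{BR17}.

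Here we remove the quasi-split hypothesis. Theorem \ref{T:iso} gives a current presentation for every twisted Yangian of \cite{MR02,GR16} with a nontrivial involution. The new families are
\[
(\mf{gl}_{p+q},\mf{gl}_p\oplus\mf{gl}_q),\ q-p\ge2,\qquad
(\mf o_{p+q},\mf o_p\oplus\mf o_q),\ q-p\ge3,
\]
\[
(\mf{sp}_{2p+2q},\mf{sp}_{2p}\oplus\mf{sp}_{2q}),\qquad(\mf o_{2l},\mf{gl}_l).
\]
The theorem holds for each admissible block decomposition of $\C^N$. The finest one gives the Drinfeld type presentation. The others give parabolic presentations, also for the split and quasi-split pairs. As in type AII, the black nodes are carried by matrix blocks which satisfy smaller reflection equations. We do not treat exceptional Lie algebras.

Two ideas come from \cite{Re26b}. The first is to multiply $S(u)$ by its constant term before decomposing it. The second is to prove a relation for the zero mode of one current and to reach the other modes by an inner derivation. The reduction to low rank used there cannot remove a black subdiagram of arbitrary size, and we replace it by two arguments which work in any rank. A factorisation lemma gives all relations among the diagonal blocks at once. A single element, analogous to those of Levendorskii \cite{Le93} and of \cite{Lu26a,HL26}, commutes with these blocks and raises the modes of all root currents. For injectivity we prove the required statement about current Lie algebras directly.

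Section \ref{sec:setup} introduces the algebras and the block decomposition. Section \ref{sec:diag} deals with the diagonal blocks, and Section \ref{sec:der} with the derivations. In Section \ref{sec:Dr} we state and prove the presentation, write it out in type BDI, and compare it with \cite{Re26b}.

\section{The symmetric pairs and the matrix \texorpdfstring{$\Sh(u)$}{S(u)}}\label{sec:setup}

\subsection{Notation}

Let $V=\C^N$. Let $\g$ be $\mf{gl}_N$, $\mf o_N$ with $N\ge3$, or $\mf{sp}_N$, and put $\theta=0$, $1$ or $-1$ accordingly. If $\theta\ne0$, then $\langle\,,\rangle$ is the invariant form on $V$ and $X^t$ is the adjoint of $X$, so that $\g=\{X:X^t=-X\}$. Let $P$ be the flip of $V\otimes V$. Put $Q=P^{t_1}$ if $\theta\ne0$ and $Q=0$ if $\theta=0$, and set
\[
\kappa=\tfrac N2-\theta,\qquad R(u)=I-\frac Pu+\frac Q{u-\kappa},\qquad\Omega=P-Q.
\]
On $\End V$ we use the form $(X,Y)=\tr XY$ if $\theta=0$, and $(X,Y)=\frac12\tr XY$ otherwise. Then $\Omega$ is the Casimir tensor of $\g$. Since $\Omega^2=I+2\kappa Q$,
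\begin{equation}\label{logR}
\log R(u)=-\Omega u^{-1}-\tfrac12u^{-2}+O(u^{-3}).
\end{equation}
The form and all linear operations on $\End V$ are extended to matrices with entries in an algebra. We write $X^{[1]}=X\otimes I$ and $X^{[2]}=I\otimes X$. For any series $X(u)$, the coefficient of $u^{-r-1}$ is denoted by $X^{(r)}$. Rational functions of $u,v$ are expanded in $u^{-1}$.

\subsection{The twisted Yangian}

Fix a non-scalar $G\in\End V$ with $G^2=I$. If $\theta\ne0$, assume that $G^t=\eta G$ with $\eta=\pm1$. We choose the sign of $G$ so that $m:=\tr G\ge0$. Note that $m=0$ if $\eta=-1$. Put $\rho X=GXG$. The pairs $(\g,\g^\rho)$ are those of types AIII, BDI, CI, CII and DIII. For a $\rho$-stable subspace $\mf s\subset\g$, let $\mf s^{(r)}$ be its $(-1)^r$-eigenspace. The twisted current algebra is $\g[x]^\rho=\bigoplus_{r\ge0}\g^{(r)}x^r$.

The algebra $\Ytw=\Ytw(\g,G)$ is generated by the coefficients of the entries of $S(u)=G+O(u^{-1})$. Its relations are
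\begin{gather}
R(u-v)S^{[1]}(u)R(u+v)S^{[2]}(v)=S^{[2]}(v)R(u+v)S^{[1]}(u)R(u-v),\label{RE0}\\
S(u)S(-u)=I,\label{unit0}
\end{gather}
and, if $\theta\ne0$,
\begin{equation}\label{sym0}
S^t(u)=\eta S(\kappa-u)+\theta\,\frac{S(u)-S(\kappa-u)}{2u-\kappa}
+\frac{\tr G(u)\cdot S(\kappa-u)-\tr S(u)\cdot I}{2u-2\kappa},
\end{equation}
where $G(u)=(4uG-mI)/(4u-m)$. For $\theta=0$ this is the reflection algebra of \cite{MR02}. For $\theta\ne0$ it is the twisted Yangian of \cite[\S4]{GR16}, which appears in transposed form as $SY^{\mathsf{tw}}$ in \cite{Re26a,Re26b}.

As in \cite{Re26b}, we pass to a matrix with constant term $I$. Put
\[
\Sh(u)=S(u)G,\qquad R^\rho(u)=G^{[2]}R(u)G^{[2]},\qquad\Omega^\rho=G^{[2]}\Omega\,G^{[2]}.
\]
Since $G\otimes G$ commutes with $R(u)$, relations \eqref{RE0} and \eqref{unit0} become
\begin{gather}
R(u-v)\Sh^{[1]}(u)R^\rho(u+v)\Sh^{[2]}(v)=\Sh^{[2]}(v)R^\rho(u+v)\Sh^{[1]}(u)R(u-v),\label{RE}\\
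\Sh(u)\,\rho\Sh(-u)=I.\label{unit}
\end{gather}

The only structural result on $\Ytw$ used in our proof is the Poincar\'e--Birkhoff--Witt theorem \cite[\S3]{MR02}, \cite[\S3]{GR16}. Filter $\Ytw$ by giving the entries of $\Sh^{(r)}$ degree $r$. Then $\gr\Ytw\cong U(\g[x]^\rho)$. The symbols of these entries lie in $\g^{(r)}x^r+\delta_{r0}\C$, and the isomorphism can be normalised so that
\begin{equation}\label{PBW}
\text{the symbol of }(X,\Sh^{(r)})\text{ is }-\big(X+(-1)^r\rho X\big)x^r\qquad(X\in\g).
\end{equation}
This differs from the cited normalisation by the Chevalley involution of $\g$.

\subsection{Admissible decompositions}\label{sec:blocks}

Let $V=V_1\oplus\dots\oplus V_n$ with $n\ge2$ and all $V_i\ne0$. Put $\bi=n+1-i$. We call the decomposition \emph{admissible} if
\begin{enumerate}
\item $GV_i=V_{\bi}$ for all $i$;
\item for $\theta\ne0$, we have $\langle V_i,V_j\rangle=0$ unless $j=\bi$;
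\item for $\theta=1$ and even $n$, we have $\dim V_{n/2}\ge2$.
\end{enumerate}
The finest admissible decomposition consists of the weight spaces of a Cartan subspace of $\g^{(1)}$. In split type DI the two central weight spaces must be merged, because of (3). The dimensions are as follows, where $1\le p\le q$ and a zero block is omitted:
\[
\begin{array}{lll}
\text{AIII}&(\mf{gl}_{p+q},\mf{gl}_p\oplus\mf{gl}_q)&(1^p,\,q-p,\,1^p)\\
\text{BDI},\ p<q&(\mf o_{p+q},\mf o_p\oplus\mf o_q)&(1^p,\,q-p,\,1^p)\\
\text{DI},\ p=q&(\mf o_{2p},\mf o_p\oplus\mf o_p)&(1^{p-1},\,2,\,1^{p-1})\\
\text{CI}&(\mf{sp}_{2p},\mf{gl}_p)&(1^{2p})\\
\text{CII}&(\mf{sp}_{2p+2q},\mf{sp}_{2p}\oplus\mf{sp}_{2q})&(2^p,\,2q-2p,\,2^p)\\
\text{DIII},\ e=0,1&(\mf o_{4p+2e},\mf{gl}_{2p+e})&(2^p,\,2e,\,2^p).
\end{array}
\]

Fix any admissible decomposition. Let $\pi_i$ be the projection onto $V_i$, with $\pi_{n+1}=0$, and let $N_i=\dim(V_1\oplus\dots\oplus V_i)$. Then $\rho\pi_i=\pi_{\bi}$, and $\pi_i^t=\pi_{\bi}$ if $\theta\ne0$. The element
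\[
\h=\tfrac12\sum_i(\bi-i)\,\pi_i\in\g^{(1)}
\]
grades $\End V$, with $\Hom(V_j,V_i)$ in degree $j-i$. We call this degree the \emph{height}. For a matrix $X$ we write $X_+$, $X_0$, $X_-$ for its parts of positive, zero and negative height. Let $\g_k$ be the part of $\g$ of height $k$, and put $\mf l=\g_0$ and $\mf n=\bigoplus_{k>0}\g_k$. Since $\rho\g_k=\g_{-k}$,
\begin{equation}\label{dim}
\dim\g^{(r)}=\dim\mf l^{(r)}+\dim\mf n.
\end{equation}
Choose simple roots for which $\h$ is dominant. The standard coordinates show that each of them has height $0$ or $1$; this is where (3) is needed. Hence $\g_1$ generates $\mf n$.

Let $\mathbb I=\{1,\dots,n-1\}$ if $\theta=0$, and $\mathbb I=\{1,\dots,\lfloor n/2\rfloor\}$ otherwise. For $i\in\mathbb I$, let $\g_{1,i}$ consist of the elements of $\g$ supported in the block $(i,i+1)$ if $\theta=0$, and in the blocks $(i,i+1)$ and $(n-i,n-i+1)$ if $\theta\ne0$. Then $\g_1=\bigoplus_{i\in\mathbb I}\g_{1,i}$ as an $\mf l$-module. Moreover
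\begin{equation}\label{vanish}
[\rho\g_{1,i},\g_{1,j}]=0,\qquad(\ad\g_{1,i})^3\g_{1,j}=0\qquad(\theta\ne0,\ i\ne j).
\end{equation}
Indeed, the matrices $\sum a_k\pi_k$ with $a_{\bar k}=-a_k$ are central in $\mf l$ and are negated by $\rho$. They act on the spaces $\g_{1,i}$ by the linearly independent characters $a_i-a_{i+1}$. Each of these occurs at most twice in a weight of $\End V$.

\subsection{The Gaussian decomposition}

As $\Sh(\infty)=I$, there is a unique factorisation
\[
\Sh(u)=F(u)D(u)E(u)
\]
in which $F(u)-I$ has negative height, $D(u)$ has height zero and $E(u)-I$ has positive height. Put $D_i(u)=\pi_iD(u)\pi_i$ and $F_{ji}(u)=\pi_jF(u)\pi_i$. The inverse of $D_i(u)$ is taken on $V_i$. Let $F'(u)$ and $E'(u)$ be the components of $F(u)$ and $E(u)$ of heights $-1$ and $1$. Finally put $L=\Sh^{(0)}$, and let $\chi=m/4$ if $\theta\ne0$ and $\chi=0$ if $\theta=0$.

\begin{lemma}\label{L:basic}
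The matrix $\Lambda:=L-\chi(I-G)$ lies in $\g^{(0)}\otimes\Ytw$. We have $E'(u)=-\rho F'(-u)$ and
\begin{equation}\label{D:unit}
D(u)\,\rho D(-u)=I.
\end{equation}
If $\theta\ne0$, then
\begin{equation}\label{D:sym}
\rho D_1^t(u)=\Big(1+\frac{\tr G(u)}{2u-2\kappa}\Big)D_1(\kappa-u)+\theta\eta\,\frac{D_1(u)-D_1(\kappa-u)}{2u-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $u^{-1}$ in \eqref{unit} gives $\rho L=L$. For $\theta\ne0$, the same coefficient in \eqref{sym0} then gives $L+L^t=\frac m2(I-G)$. This proves the first claim. Next, \eqref{unit} reads
\[
\rho F(-u)\,\rho D(-u)\,\rho E(-u)=E(u)^{-1}D(u)^{-1}F(u)^{-1}.
\]
On each side the factors are upper unitriangular, diagonal and lower unitriangular, so they agree one by one. This gives \eqref{D:unit} and the formula for $E'(u)$. For \eqref{D:sym}, multiply \eqref{sym0} by $\pi_1$ on the left and by $\eta\pi_nG$ on the right. Use $\pi_1S(u)\pi_n=D_1(u)G$, and $\tr G(u)=0$ when $\eta=-1$.
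\end{proof}

\section{The diagonal blocks}\label{sec:diag}

The diagonal Gaussian factor of a product is usually not the product of the diagonal factors. We show that it is for each side of \eqref{RE}.

\subsection{A factorisation lemma}

Let $U$ be a finite-dimensional $\Z^2$-graded space and let $\mc A$ be an algebra. Then $\End U\otimes\mc A$ is $\Z^2$-graded. Let $\Sigma\subset\Z^2\setminus\{0\}$ be closed under addition. The homogeneous elements with degrees in $\Sigma$ span a nilpotent algebra $\mc J(\Sigma)$, so $\mc N(\Sigma)=I+\mc J(\Sigma)$ is a group. Let $\Pi$ be the set of lexicographically positive vectors. Their arguments lie in $(-\frac\pi2,\frac\pi2]$.

\begin{lemma}\label{L:cone}
Let $\omega_1,\dots,\omega_k\in\Pi$ have strictly increasing or strictly decreasing arguments. Let $X_a=F_a\Delta_aE_a$, where $F_a\in\mc N(\Z_{<0}\omega_a)$, $E_a\in\mc N(\Z_{>0}\omega_a)$, and $\Delta_a$ is invertible of degree zero. Then
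\[
X_1\cdots X_k\in\mc N(-\Pi)\,\Delta_1\cdots\Delta_k\,\mc N(\Pi).
\]
\end{lemma}

\begin{proof}
We use the standard factorisation
\begin{equation}\label{factor}
\mc N(\Sigma)=\mc N(\Sigma\cap-\Pi)\,\mc N(\Sigma\cap\Pi).
\end{equation}
To prove it, let $z\in\mc J(\Sigma)$ and let $\mathrm{pr}$ be the projection onto $\mc J(\Sigma\cap-\Pi)$. The linear map $x\mapsto x+\mathrm{pr}(xz)$ of this space is unipotent, so it takes the value $-\mathrm{pr}(z)$ at some $x$. Then $(I+x)(I+z)\in\mc N(\Sigma\cap\Pi)$.

Let $\epsilon=1$ in the increasing case and $\epsilon=-1$ in the decreasing case. The set
\[
\Sigma_a=\{\lambda\in\Z^2:\epsilon\det(\lambda,\omega_a)>0\}\cup\Z_{<0}\omega_a
\]
is closed under addition and does not contain $0$. Put $\Pi_a=\Sigma_a\cap\Pi$ and $\Pi_{k+1}=\Pi$. By monotonicity, $\Pi_a\cup\Z_{>0}\omega_a\subset\Pi_{a+1}$.

We show by induction that $X_1\cdots X_{a-1}\in\mc N(-\Pi)\,\Delta_1\cdots\Delta_{a-1}E$ for some $E\in\mc N(\Pi_a)$. This is clear for $a=1$. If it holds for $a$, then $EF_a\in\mc N(\Sigma_a)$. By \eqref{factor}, $EF_a=\tilde F\tilde E$ with $\tilde F\in\mc N(-\Pi)$ and $\tilde E\in\mc N(\Pi_a)$. The elements $\Delta_b$ normalise every group $\mc N(\Sigma)$. So $\tilde F$ can be moved to the left, and the new right factor is $\Delta_a^{-1}\tilde E\Delta_aE_a\in\mc N(\Pi_{a+1})$.
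\end{proof}

\subsection{The relations of the blocks}

For $i\le\bi$, let $R_i(u)$ and $R_i^\rho(u)$ be the compressions to $V_i\otimes V_i$, by $\pi_i\otimes\pi_i$, of the matrices
\[
I-\frac Pu+\frac Q{u-\kappa+N_{i-1}}\qquad\text{and}\qquad
G^{[2]}\Big(I-\frac Pu+\frac Q{u-\kappa+N_{i-1}}\Big)G^{[2]}.
\]

\begin{prop}\label{P:DD}
For $1\le i,j\le\lceil n/2\rceil$ we have
\begin{gather}
[D_i^{[1]}(u),D_j^{[2]}(v)]=0\qquad(i\ne j),\label{D:comm}\\
R_i(u-v)D_i^{[1]}(u)R_i^\rho(u+v)D_i^{[2]}(v)=D_i^{[2]}(v)R_i^\rho(u+v)D_i^{[1]}(u)R_i(u-v).\label{D:RE}
\end{gather}
\end{prop}

\begin{proof}
Grade $\End(V\otimes V)$ by the heights in the two factors, and take $\mc A=\Ytw((v^{-1}))[[u^{-1}]]$. The matrices $R$, $\Sh^{[1]}$, $R^\rho$, $\Sh^{[2]}$ and their Gaussian factors have degrees on the lines through
\[
(1,-1),\qquad(1,0),\qquad(1,1),\qquad(0,1),
\]
respectively. Let $R^0$ be the middle Gaussian factor of $R$. Conjugation by $G^{[2]}$ preserves the first height, so the middle factor of $R^\rho$ is $R^{\rho,0}=G^{[2]}R^0G^{[2]}$. Lemma \ref{L:cone} applies to both sides of \eqref{RE}. The middle factor is unique, so
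\[
R^0(u-v)D^{[1]}(u)R^{\rho,0}(u+v)D^{[2]}(v)=D^{[2]}(v)R^{\rho,0}(u+v)D^{[1]}(u)R^0(u-v).
\]

It remains to compute $R^0$. If $j\ne i,\bi$, then $R(u)$ acts as $I-P/u$ on $V_i\otimes V_j\oplus V_j\otimes V_i$. So $R^0(u)$ and $R^{\rho,0}(u)$ act on $V_i\otimes V_j$ by the scalars $1$ or $1-u^{-2}$. This gives \eqref{D:comm}. If $i\ne\bi$, then $R^0(u)=I-P/u$ on $V_i\otimes V_i$.

Now consider the invariant subspace $\bigoplus_kV_k\otimes V_{\bar k}$ and its corner $k\le i$, where $i\le\bi$. The compression of $P$ to this corner vanishes, except on its last block when $i=\bi$. If $\theta\ne0$, then $Q$ has rank one, and its trace on the blocks $k<i$ is $N_{i-1}$. Put $w=u-\kappa$. In the Schur complement of these blocks, the coefficient of $Q$ is
\[
\frac1w-\frac{N_{i-1}}{w(w+N_{i-1})}=\frac1{w+N_{i-1}}.
\]
Thus $R^0$ and $R^{\rho,0}$ restrict to $R_i$ and $R_i^\rho$ on $V_i\otimes V_i$, and \eqref{D:RE} follows.
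\end{proof}

For $i<\bi$, relation \eqref{D:RE} is the $RTT$ relation if $\theta=0$, and a twisted reflection equation of type AI or AII otherwise. For $i=\bi$ it is \eqref{RE} for a smaller pair. The latter case is a block form of the rank reductions in \cite{JLM18,LZ25,Re26a}.

\section{The inner derivations}\label{sec:der}

Any derivation $\delta$ of $\Ytw$ satisfies
\begin{equation}\label{Leibniz}
F^{-1}(\delta\Sh)E^{-1}=F^{-1}(\delta F)D+\delta D+D(\delta E)E^{-1}.
\end{equation}
The three terms on the right have negative, zero and positive height. So $\delta F$ and $\delta D$ can be read off from $\delta\Sh$. We do this for two kinds of derivations.

For $y\in\g$ put $\Lambda_y=(y,\Lambda)$. Since $\chi(I-G)$ is orthogonal to $\g$, we have $\Lambda_y=(y,L)=\Lambda_{\rho y}$. Define $M$ by $\log\Sh(u)=Lu^{-1}+Mu^{-2}+O(u^{-3})$.

\begin{lemma}\label{L:modes}
For $y\in\g$ we have
\begin{align}
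[\Lambda_y,\Sh(v)]&=[y+\rho y,\Sh(v)],\label{mode0}\\
[(\h,M),\Sh(v)]&=2v[\h,\Sh(v)]-[\h,L]\,\Sh(v)-\Sh(v)\,[\h,L].\label{mode1}
\end{align}
\end{lemma}

\begin{proof}
Write \eqref{RE} as $A\,\Sh^{[2]}(v)=\Sh^{[2]}(v)A'$. The same identity then holds for $\log A$ and $\log A'$. By \eqref{logR} and the Baker--Campbell--Hausdorff formula, these logarithms are
\[
(L^{[1]}-\Omega-\Omega^\rho)u^{-1}+\big(M^{[1]}-v(\Omega-\Omega^\rho)-I\pm W\big)u^{-2}+O(u^{-3}).
\]
Here $W$ is a sum of commutators and does not depend on $v$. Its sign changes because $A'$ has the factors of $A$ in the reverse order. Take the coefficient of $u^{-1}$ and pair the first tensor factor with $y$. This gives \eqref{mode0}. The coefficient of $u^{-2}$ gives
\[
[M^{[1]},\Sh^{[2]}(v)]=v[\Omega-\Omega^\rho,\Sh^{[2]}(v)]-W\Sh^{[2]}(v)-\Sh^{[2]}(v)W.
\]
The coefficient of $v^0$ shows that $2W=[\Omega-\Omega^\rho,L^{[2]}]$. Pairing the first factor with $\h$ turns $\Omega-\Omega^\rho$ into $2\h$, and we obtain \eqref{mode1}.
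\end{proof}

\subsection{The zero modes}

\begin{lemma}\label{L:zero}
Let $y\in\g_1$. Then
\begin{equation}\label{zero:D}
[\Lambda_y,D(u)]=[y,F'(u)]\,D(u)-D(u)\,\rho[y,F'(-u)].
\end{equation}
If $i<n$ and $y\pi_i=0$, then, with all series taken at the same argument,
\begin{equation}\label{zero:F}
[\Lambda_y,F_{i+1,i}]=(\rho y)\pi_i-D_{i+1}(\rho y)D_i^{-1}-F_{i+1,i}\,y\,F_{i+1,i}+y\,F_{i+2,i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=y+\rho y$ and $\delta=\ad\Lambda_y$. By \eqref{mode0}, the left hand side of \eqref{Leibniz} is $F^{-1}XFD-DEXE^{-1}$. Its component of height zero is $[y,F']D-D[E',\rho y]$. With Lemma \ref{L:basic} this gives \eqref{zero:D}. Let $F''$ be the component of $F$ of height $-2$. In height $-1$ we get
\[
\delta F'=\rho y+yF''-F'yF'+(F'F'-F'')y-D(\rho y)D^{-1}.
\]
Multiply this by $\pi_i$ on the right.
\end{proof}

\subsection{The shift derivation}

Define a block scalar matrix by
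\[
C=\sum_jC_j\pi_j,\qquad C_j=\tfrac14\sum_i|i-j|\,(\dim V_i-\theta\delta_{i\bj}).
\]
Its consecutive differences are
\begin{equation}\label{shifts}
c_i:=C_i-C_{i+1}=\tfrac14(N-2N_i)-\tfrac\theta2\sgn(n-2i)\qquad(1\le i<n).
\end{equation}
Thus $c_i=\frac12(\kappa-N_i)$ for $2i<n$, and $c_{n-i}=-c_i$.

\begin{prop}\label{P:shift}
There is an inner derivation $\partial$ of $\Ytw$ such that
\begin{equation}\label{shift}
\partial D(v)=0,\qquad\partial F(v)=[C-v\h,F(v)]+[\h,L_-]\,F(v).
\end{equation}
\end{prop}

\begin{proof}
We correct $(\h,M)$ by a quadratic expression in the zero modes, so that the matrices multiplying $\Sh(v)$ in \eqref{mode1} become triangular.

Let $e_a$ be a basis of $\mf n$ with $e_a\in\g_{\ell_a}$, and let $e^a$ be the dual basis of $\rho\mf n$. Put $k_a=e_a+\rho e_a$, $k^a=e^a+\rho e^a$ and $\mathsf q=\sum_a\ell_a\Lambda_{e^a}\Lambda_{e_a}$. We have $\Lambda_+=\sum e_a\Lambda_{e^a}$ and $\Lambda_-=\sum e^a\Lambda_{e_a}=\rho\Lambda_+$. By \eqref{mode0}, $\Sh(v)$ commutes with
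\begin{equation}\label{quad}
\sum_a\ell_a(\Lambda_{e^a}-k^a)(\Lambda_{e_a}-k_a)=\mathsf q-2[\h,\Lambda_+-\Lambda_-]+\sum_a\ell_ak^ak_a.
\end{equation}

We compute the last sum. The map $X\otimes Y\mapsto XZY$ sends $P$ to $(\tr Z)I$ and $Q$ to $\theta Z^t$, where $\theta Z^t$ is read as $0$ if $\theta=0$. Also $\sum_a\ell_a\,e^a\otimes e_a=\sum_{i<j}(j-i)\,\pi_j^{[1]}\Omega\,\pi_i^{[1]}$. Hence
\[
\sum_a\ell_a\,e^aZe_a=\sum_{i<j}(j-i)\big(\tr(\pi_iZ)\,\pi_j-\theta\,\pi_jZ^t\pi_{\bi}\big).
\]
For $Z=I$, this matrix and its image under $\rho$ add up to $4C$. For $Z=G$ the second term vanishes, and $\tr(\pi_iG)=m\delta_{i\bi}$. So $\sum_a\ell_a\,e^a\rho e_a=-m\h G_-=-\frac m2[\h,G_-]$. Adding its image under $\rho$ too, we find
\[
\sum_a\ell_ak^ak_a=4C+\tfrac m2[\h,G_+-G_-].
\]

If $\theta\ne0$, then $L_\pm=\Lambda_\pm-\frac m4G_\pm$, and we put $\mathsf q'=\mathsf q$. If $\theta=0$, then $L=\Lambda$, and we put $\mathsf q'=\mathsf q+\frac m2\Lambda_{[\h,G_+]}$. In both cases \eqref{quad} and \eqref{mode0} give
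\[
[\mathsf q',\Sh(v)]=\big[\,2[\h,L_+-L_-]-4C,\ \Sh(v)\big].
\]
Let $\partial=-\ad\big(\frac12(\h,M)+\frac14\mathsf q'\big)$. By \eqref{mode1},
\[
\partial\Sh(v)=\big(C-v\h+[\h,L_-]\big)\Sh(v)-\Sh(v)\big(C-v\h-[\h,L_+]\big).
\]
Insert this into \eqref{Leibniz}. Since $C-v\h$ commutes with $D(v)$, the parts of height zero and of negative height give \eqref{shift}.
\end{proof}

\section{Drinfeld type relations}\label{sec:Dr}

\subsection{Drinfeld series}

With the shifts \eqref{shifts}, put
\begin{equation}\label{Dr}
B_i(u)=F_{i+1,i}(u+c_i),\qquad B(u)=\sum_{i=1}^{n-1}B_i(u).
\end{equation}

\begin{lemma}\label{L:B}
We have $\partial B^{(r)}=B^{(r+1)}$, and $B^{(r)}\in\g_{-1}\otimes\Ytw$ for all $r\ge0$.
\end{lemma}

\begin{proof}
The block $(i+1,i)$ of \eqref{shift} reads $\partial B_i(v)=vB_i(v)-B_i^{(0)}$. This is the first claim, and it reduces the second to $r=0$. The matrix $B^{(0)}$ is the component of height $-1$ of $\Lambda-\chi G$. The matrix $G$ has such a component only for even $n$, and then $m=\chi=0$.
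\end{proof}

So $B(u)$ is determined by the \emph{root currents}
\[
b_y(u)=(y,B(u))=\sum_{r\ge0}b_{y,r}u^{-r-1}\qquad(y\in\g_1).
\]
For $y\in\g_1$ and $1\le i<n$ we also define
\begin{align*}
H_{i,y}(u)&=D_{i+1}(u+c_i)\,(\rho y)\,D_i(u+c_i)^{-1},\\
K_y(u,v)&=\sum_{k=1}^{n-1}\Big[\,y,\ \frac{B_k(u-c_k)-B_k(v)}{u-c_k-v}\Big],\\
\Gamma_{i,y}(u,v)&=[b_y(u),B_i(v)]+\frac{(B_i(u)-B_i(v))\,y\,(B_i(u)-B_i(v))}{u-v}\\
&\qquad+\frac{H_{i,y}(v)-H_{i,y}(-u)}{u+v}.
\end{align*}
The series $H_{i,y}(u)$ play the part of the Cartan currents. All the fractions are power series in $u^{-1}$ and $v^{-1}$. We write $X\equiv X'$ if the coefficients of $u^{-r-1}v^{-s-1}$ in $X$ and $X'$ agree for all $r,s\ge0$.

\subsection{The presentation}

\begin{thm}\label{T:iso}
Let $(\g,\g^\rho)$ be any pair of type AIII, BDI, CI, CII or DIII, and fix an admissible decomposition of $V$. Then $\Ytw(\g,G)$ is isomorphic to the algebra $\mc Y$ generated by the coefficients of a block diagonal matrix $D(u)=I+\sum_{r\ge0}D^{(r)}u^{-r-1}$ and of a $\g_{-1}$-valued series $B(u)=\sum_{r\ge0}B^{(r)}u^{-r-1}$, with the following relations.

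The diagonal blocks satisfy \eqref{D:unit}, \eqref{D:comm}, \eqref{D:RE} and, if $\theta\ne0$, \eqref{D:sym}. Also
\begin{equation}\label{iso:D0}
D^{(0)}-\chi(I-G_0)\quad\text{takes values in }\mf l^{(0)}.
\end{equation}
For $y\in\g_1$,
\begin{equation}\label{iso:Db}
[D(u),b_y(v)]=K_y(u,v)\,D(u)-D(u)\,\rho K_y(-u,v).
\end{equation}
For $i\le j$ in $\mathbb I$ and $y\in\g_{1,j}$,
\begin{align}
\Gamma_{i,y}(u,v)&=0&&\text{if }y\pi_{i+2}=0,\label{iso:bb0}\\
(u-v-c_i+c_{i+1})\,\Gamma_{i,y}(u,v)&\equiv-\,y\,B_{i+1}(u)B_i(v)&&\text{otherwise}.\label{iso:bb1}
\end{align}
For $y,z\in\g_1$ the zero modes satisfy the Serre type relations
\begin{align}
[b_{y,0},b_{z,0}]&=([z,\rho y],D^{(0)})&&\text{if }[y,z]=0,\label{iso:S1}\\
[b_{y,0},[b_{y,0},b_{z,0}]]&=b_{w,0}&&\text{if }[y,[y,z]]=0,\label{iso:S2}
\end{align}
where $w=[\rho y,[y,z]]+[y,[\rho y,z]]+[y,[y,\rho z]]$. If $\theta\ne0$, $y\in\g_{1,i}$ and $z\in\g_{1,j}$ with $i\ne j$, then also
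\begin{equation}\label{iso:S3}
(\ad b_{y,0})^3b_{z,0}=[b_{[h,y],0},b_{z,0}]+3[b_{y,0},b_{[h,z],0}],\qquad h=[\rho y,y].
\end{equation}
The isomorphism sends $D(u)$ to the diagonal Gaussian factor of $\Sh(u)$, and $B(u)$ to the series \eqref{Dr}.
\end{thm}

Relation \eqref{iso:bb1} occurs for adjacent nodes, $j=i+1$. For $\theta\ne0$ and odd $n$ it also occurs at the last node, $i=j=\frac{n-1}2$. All other pairs of nodes satisfy \eqref{iso:bb0}.

\subsection{The relations}

\begin{prop}\label{P:rels}
The relations of Theorem \ref{T:iso} hold in $\Ytw$.
\end{prop}

\begin{proof}
The relations of the diagonal blocks, including \eqref{iso:D0}, follow from Lemma \ref{L:basic} and Proposition \ref{P:DD}. For the others, note that $b_{y,r}=\partial^r\Lambda_y$.

\smallskip
\emph{Relation \eqref{iso:Db}.} Apply $\sum_{s\ge0}v^{-s-1}\partial^s$ to \eqref{zero:D}. Use $\partial D(u)=0$ and
\[
\sum_{s\ge0}v^{-s-1}\partial^sB_k(w)=-\frac{B_k(w)-B_k(v)}{w-v},\qquad w=\pm u-c_k.
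\]

\smallskip
\emph{Relations \eqref{iso:bb0} and \eqref{iso:bb1}.} We use an induction on modes like that of \cite[Lem.~4.4]{Re26b}. Call $X=\sum_{r,s\ge0}X_{rs}u^{-r-1}v^{-s-1}$ \emph{covariant} if $\partial X\equiv(u+v)X$, that is,
\[
\partial X_{rs}=X_{r+1,s}+X_{r,s+1}.
\]
A covariant series with all $X_{0s}=0$ vanishes, by induction on $r$.

Let $a(u)$ and $a'(u)$ be root currents. Then $a(u)a'(v)$ and $a'(v)a(u)$ are covariant. So is $X=(a(u)-a(v))(a'(u)-a'(v))/(u-v)$, because
\[
\partial X=(u+v)X+a(u)a'(u)-a(v)a'(v).
\]
The coefficient of $u^{-1}$ in $X$ is $a(v)a'(v)$. The last term of $\Gamma=\Gamma_{i,y}$ has coefficients $(-1)^rH_{i,y}^{(r+s)}$, and it is covariant since $\partial D(u)=0$. Hence $\Gamma$ is covariant.

Since $i\le j$, we have $y\pi_i=0$. So \eqref{zero:F} at $v+c_i$ gives
\begin{equation}\label{Gamma0}
\sum_{s\ge0}\Gamma_{0s}v^{-s-1}=y\,Z(v),\qquad Z(v)=F_{i+2,i}(v+c_i).
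\end{equation}
If $y\pi_{i+2}=0$, this vanishes and \eqref{iso:bb0} follows. Otherwise take the block $(i+2,i)$ of \eqref{shift}:
\[
\partial Z^{(s)}=2Z^{(s+1)}+(c_i-c_{i+1})Z^{(s)}-B_{i+1}^{(0)}B_i^{(s)}.
\]
Multiply by $y$ on the left and use $\partial\Gamma_{0s}=\Gamma_{1s}+\Gamma_{0,s+1}$. We find that
\[
\Gamma_{r+1,s}-\Gamma_{r,s+1}-(c_i-c_{i+1})\Gamma_{rs}+y\,B_{i+1}^{(r)}B_i^{(s)}
\]
vanishes for $r=0$. These are the coefficients of a covariant series, so they vanish for all $r$. This is \eqref{iso:bb1}.

\smallskip
\emph{The Serre type relations.} Put $T=\ad(y+\rho y)$. By \eqref{mode0}, $[\Lambda_y,\Lambda_z]=-\Lambda_{Tz}$ for all $y,z\in\g$. Together with $\Lambda_{\rho z}=\Lambda_z$, this gives \eqref{iso:S1} and \eqref{iso:S2}. In the setting of \eqref{iso:S3}, relations \eqref{vanish} give
\[
Tz=[y,z],\qquad T^2z=[y,[y,z]]+[h,z],\qquad T^3z=[[h,y],z]+3[y,[h,z]].
\]
They also give $[b_{y',0},b_{z',0}]=-\Lambda_{[y',z']}$ for $y'\in\g_{1,i}$ and $z'\in\g_{1,j}$. This proves \eqref{iso:S3}.
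\end{proof}

\subsection{The nilpotent current algebra}

The next lemma is the reason why Serre relations for the zero modes suffice. The use of the Jacobi identity in its second step is familiar from the cohomology of current algebras; cf.~\cite{NW08}.

\begin{lemma}\label{L:nil}
Let $\mf N$ be a Lie algebra with elements $y_r$, for $y\in\g_1$ and $r\ge0$, which depend linearly on $y$. Suppose that
\begin{enumerate}
\item[(i)] $[y_{r+1},z_s]=[y_r,z_{s+1}]$ for all $y,z,r,s$;
\item[(ii)] the elements $y_0$ satisfy \eqref{iso:S1}--\eqref{iso:S3} with zero right hand sides;
\item[(iii)] for each $a\in\mf l^{(1)}$ there is a derivation $\partial_a$ of $\mf N$ with $\partial_ay_r=[a,y]_{r+1}$.
\end{enumerate}
Then $yx^r\mapsto y_r$ extends to a homomorphism $\mf n[x]\to\mf N$.
\end{lemma}

\begin{proof}
\emph{Step 1: the zero modes.} Let $\tilde{\mf n}$ be the free Lie algebra on $\g_1$ modulo the relations (ii). It maps onto $\mf n$. The set of relations is stable under the connected group of $\mf l$, so $\mf l$ acts on $\tilde{\mf n}$ by derivations. Let $e_i$ be the simple root vectors and $(a_{ij})$ the Cartan matrix. Let $\mf l_+$ be generated by those $e_i$ which lie in $\mf l$. The $e_i$ generate $\mf l_+\ltimes\tilde{\mf n}$, and we check that $(\ad e_i)^{1-a_{ij}}e_j=0$ there.

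If $e_i\in\mf l$, the relation is computed in the $\mf l$-module $\mf l\oplus\g_1$, so it holds. Let $e_i\in\g_1$. If $e_j\in\mf l$, it is $(\ad e_i)^{-a_{ij}}z=0$ for $z=[e_i,e_j]\in\g_1$. This is trivial or is a case of \eqref{iso:S1} or \eqref{iso:S2}. The same two relations cover $e_j\in\g_1$ with $a_{ij}\ge-1$. If $e_j\in\g_1$ and $a_{ij}=-2$, then $e_i$ and $e_j$ lie in the last two spaces $\g_{1,k}$, one in each, and \eqref{iso:S3} applies.

By Serre's theorem, $\mf l_+\ltimes\tilde{\mf n}$ is a quotient of $\mf l_+\oplus\mf n$. Hence $\tilde{\mf n}=\mf n$, and $y\mapsto y_0$ extends to a homomorphism $w\mapsto w_0$ from $\mf n$ to $\mf N$.

\smallskip
\emph{Step 2: reduction to triples of roots.} For $w\in\g_k$ with $k\ge1$, put $w_r=k^{-r}\partial_\h^rw_0$. For $k=1$ this agrees with the given notation. We must prove
\begin{equation}\label{current}
[w_r,w'_s]=[w,w']_{r+s}.
\end{equation}
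Fix a Cartan subalgebra $\mf t\subset\mf l$, to be specified in Step 3, and root vectors $e_\alpha$. Call a pair $(\alpha,\delta)$ of roots of $\mf n$ \emph{local} if $[(e_\alpha)_r,(e_\delta)_s]$ depends only on $r+s$. For a local pair, \eqref{current} follows from its case $r=s=0$ by applying powers of $\partial_\h$. We prove that all pairs are local, by induction on the total height $\ell$. The case $\ell=2$ is (i).

Let $\ell\ge3$. By induction, \eqref{current} holds in total height less than $\ell$. It follows that $\partial_aw_r=[a,w]_{r+1}$ for $w$ of height less than $\ell$. Up to order, each pair of height $\ell$ is $(\alpha,\beta+\gamma)$ for some roots $\alpha,\beta,\gamma$ of $\mf n$. For any triple of total height $\ell$ put
\[
T_\alpha(r,s)=\big[(e_\alpha)_r,[e_\beta,e_\gamma]_s\big],
\]
and define $T_\beta$, $T_\gamma$ cyclically. The Jacobi identity gives
\[
T_\alpha(r,s+k)+T_\beta(s,k+r)+T_\gamma(k,r+s)=0.
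\]
Suppose that $T_\gamma$ depends only on the sum of its arguments. Comparing the cases $(r+1,s,k)$ and $(r,s,k+1)$ shows that $T_\alpha$ does too. By cyclic symmetry, if one of the three functions has this property, then all have it. In particular we are done if one of them is zero. So we may assume that $\alpha+\beta$, $\beta+\gamma$ and $\gamma+\alpha$ are all roots.

\smallskip
\emph{Step 3: the remaining triples.} Let long roots have square length $2$; in types A and D all roots count as long. If $\alpha$ is long, then $(\alpha,\beta)=(\alpha,\gamma)=-1$. So the root $\beta+\gamma$ equals $-\alpha$, which is impossible in $\mf n$. Hence all three roots are short, and $\g$ has type B or C.

In type B, the roots $\alpha,\beta,\gamma$ are three distinct weights of $\bigoplus_{i<\bi}V_i$. In type C their pairwise products are $0$ or $-\frac12$. They are not all $-\frac12$, since $\alpha+\beta+\gamma\ne0$. After reordering we therefore have
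\begin{equation}\label{Ctriple}
\alpha=\mu+\nu,\qquad\beta=\mu-\nu,\qquad\gamma=\xi-\mu,
\end{equation}
where $\mu,\nu,\xi$ are linearly independent weights of $V$ and $\xi(\h)>\mu(\h)>|\nu(\h)|$. Note also that the form $\langle v,Gv'\rangle$ is nondegenerate on each $V_i$. It is symmetric in types BI and CI, and skew in type CII.

In type CII every block has even dimension. So the block containing $\mu$ has a second weight $\mu'$. Then $\xi-\mu'$ and $\mu'-\nu$ are roots of $\mf n$ with sum $\beta+\gamma$, and $\alpha+(\xi-\mu')$ is not a root. Step 2 for the triple $(\alpha,\xi-\mu',\mu'-\nu)$ shows that $(\alpha,\beta+\gamma)$ is local. This settles the triple \eqref{Ctriple}.

In types BI and CI we choose $\mf t$ so that every remaining triple is linearly independent on $\mf a=\mf t\cap\g^{(1)}$. In type CI, which is split, take a Cartan subalgebra with $\h\in\mf t\subset\g^{(1)}$. In type BI, take bases $\{v\}$ of the spaces $V_i$, $i<\bi$, which are orthonormal for the form above, and let $\mf t$ act diagonally on the vectors $v$ and $Gv$. Then $\mf a$ contains the element which is $1$ on $v$, $-1$ on $Gv$ and zero on their orthogonal complement.

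Choose $a\in\mf a$ on which $(\alpha,\beta,\gamma)$ takes the values $(1,-1,0)$. Then
\[
\partial_aT_\gamma(0,0)=0,\qquad\partial_aT_\alpha(0,0)=T_\alpha(1,0)-T_\alpha(0,1).
\]
If $\alpha+\beta+\gamma$ is not a root, then $T_\alpha(0,0)=0$ by Step 1. If it is a root, then $T_\alpha(0,0)$ is a multiple of $T_\gamma(0,0)$. In both cases $T_\alpha(1,0)=T_\alpha(0,1)$. The elements of $\mf a$ with values $(1,0,0)$ and $(0,1,0)$ give derivations which raise the first and the second argument of $T_\alpha$, respectively. Hence $T_\alpha(r+1,s)=T_\alpha(r,s+1)$ for all $r,s$, and the induction is complete.
\end{proof}

\subsection{Proof of the presentation}

\begin{proof}[Proof of Theorem \ref{T:iso}]
Lemma \ref{L:B} and Proposition \ref{P:rels} give a homomorphism $\Phi:\mc Y\to\Ytw$. Filter $\mc Y$ by giving the entries of $D^{(r)}$ and $B^{(r)}$ degree $r$, and denote symbols by bars. Let $\mf d_r\subset\gr_r\mc Y$ be spanned by the entries of $\bar D^{(r)}$, together with $1$ if $r=0$. Let $\mf L=\bigoplus_r\mf L_r$ be the Lie subalgebra of $\gr\mc Y$ generated by $\mf d=\bigoplus_r\mf d_r$ and the $\bar b_{y,r}$. We bound $\dim\mf L_r$ and compare with \eqref{PBW}.

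\smallskip
\emph{Step 1: leading terms.} Relation \eqref{D:unit} gives
\begin{equation}\label{gr:unit}
\rho\bar D^{(r)}=(-1)^r\bar D^{(r)}.
\end{equation}
So $\mf d$ is spanned by $1$ and the blocks with $i\le\lceil n/2\rceil$. Consider the coefficient of $u^{-r-1}v^{-s-1}$ in \eqref{D:RE}. Apart from the commutator, its quadratic terms have degree less than $r+s$, and its other terms have degree at most $r+s$. With \eqref{D:comm}, this shows that $\mf d$ is a Lie subalgebra. The leading terms of \eqref{iso:Db}, and of either of \eqref{iso:bb0} and \eqref{iso:bb1}, give
\begin{gather}
[\bar D^{(r)},\bar b_{y,s}]=-[y,\bar B^{(r+s)}]-(-1)^r\rho[y,\bar B^{(r+s)}],\label{gr:Db}\\
[\bar b_{y,r+1},\bar B_i^{(s)}]-[\bar b_{y,r},\bar B_i^{(s+1)}]=2(-1)^r[\bar D^{(r+s+1)},\rho y]\,\pi_i.\label{gr:bb}
\end{gather}
In \eqref{gr:bb} we have $y\in\g_{1,j}$ with $j\ge i$.

\smallskip
\emph{Step 2: the diagonal part.} We claim that
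\begin{equation}\label{dim:d}
\dim\mf d_k\le\dim\mf l^{(k)}+\delta_{k0}.
\end{equation}
For $k=0$ this follows from \eqref{iso:D0}, and for $\theta=0$ from \eqref{gr:unit}. Let $k\ge1$ and $\theta\ne0$, and write $\bar D=\bar D^{(k)}$. By \eqref{gr:unit} it suffices to show that $A=\bar D+\bar D^t$ vanishes. Relation \eqref{D:sym} gives $\rho\bar D_1^t=(-1)^{k+1}\bar D_1$. With \eqref{gr:unit}, this says that the first block $A_1$ is zero.

Let $2i<n$ and $y,z\in\g_{1,i}$. Then $b_z(u)=\tr zB_i(u)$. Multiply \eqref{gr:bb} by $z$ and take the trace. The left hand side becomes symmetric under $(y,r)\leftrightarrow(z,s)$. Taking $r+s+1=k$, we get
\[
\tr\big(\pi_iz[\bar D,\rho y]\big)=(-1)^{k-1}\tr\big(\pi_iy[\bar D,\rho z]\big)=-\tr\big(\pi_iz[\bar D^t,\rho y]\big).
\]
The second equality uses \eqref{gr:unit} and the anti-automorphism $X\mapsto\rho X^t$, which preserves $\pi_i$ and the trace. Thus $\tr(\pi_iz[A,\rho y])=0$. Here $\pi_iz$ runs over $\Hom(V_{i+1},V_i)$, and $(\rho y)\pi_i$ runs over $\Hom(V_i,V_{i+1})$. So $A_{i+1}X=XA_i$ for every $X\in\Hom(V_i,V_{i+1})$. By induction $A_i=0$ for $i\le\lceil n/2\rceil$. Since $A^t=A$, we get $A=0$.

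\smallskip
\emph{Step 3: the root currents.} Let $\mf L^\ell$ be spanned by $\mf d$ and the iterated commutators of at most $\ell$ elements $\bar b_{y,r}$. By \eqref{gr:Db} this is an exhaustive Lie algebra filtration of $\mf L$, with $\mf L^0=\mf d$. The Lie algebra $\mf N=\bigoplus_{\ell\ge1}\mf L^\ell/\mf L^{\ell-1}$ is generated by the classes $y_r$ of the $\bar b_{y,r}$.

These classes satisfy the hypotheses of Lemma \ref{L:nil}. For $z\in\g_{1,i}$, the current $b_z(u)$ is a linear combination of entries of $B_i(u)$. So (i) follows from \eqref{gr:bb} and the antisymmetry of the bracket. Condition (ii) holds because the right hand sides of \eqref{iso:S1}--\eqref{iso:S3} are shorter than their left hand sides. For (iii) take $\partial_a=-\frac12\ad(a,\bar D^{(1)})$ and use \eqref{gr:Db}. Hence $\mf N$ is a graded quotient of $\mf n[x]$. By \eqref{dim:d} and \eqref{dim},
\begin{equation}\label{dim:L}
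\dim\mf L_k\le\dim\mf d_k+\dim\mf n\le\dim\g^{(k)}+\delta_{k0}.
\end{equation}

\smallskip
\emph{Step 4: bijectivity.} In $\Ytw$, the matrices $D^{(r)}$ and $B^{(r)}$ agree with the components of $\Sh^{(r)}$ of heights $0$ and $-1$, up to terms of degree less than $r$. So $\Phi$ is filtered, and $\gr\Phi$ maps $\mf L$ into $\C\oplus\g[x]^\rho$. By \eqref{PBW} the image contains $1$ and $(X+(-1)^r\rho X)x^r$ for $X\in\g_0\oplus\g_1$. Since $\g_1$ generates $\mf n$, induction on the height shows that it contains these elements for all $X\in\g$. By \eqref{dim:L}, the map $\mf L\to\C\oplus\g[x]^\rho$ is therefore bijective.

Its inverse induces a homomorphism $U(\g[x]^\rho)\to\gr\mc Y$. This is surjective, since $\mf L$ generates $\gr\mc Y$. Its composite with $\gr\Phi$ is the identity. Hence $\gr\Phi$ is an isomorphism, and so is $\Phi$.
\end{proof}

\subsection{Type BDI}

We write out the relations among the root currents for $(\mf o_{p+q},\mf o_p\oplus\mf o_q)$ with $1\le p<q$ and the finest decomposition. Here $n=2p+1$, the block $V_{p+1}$ has dimension $m=q-p$, and $G$ is the identity on it. For $i\le p$ choose $v_i\in V_i$ with $\langle v_i,Gv_i\rangle=1$. Then $c_i=\frac12(\kappa-i)$, and the blocks $D_i(u)$ are commuting scalar series. The block $D_{p+1}(u)$ commutes with them and satisfies the reflection equation of $(\mf o_m,\mf o_m)$. Put
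\[
h_i(u)=D_{i+1}(u+c_i)D_i(u+c_i)^{-1}\qquad(i\le p).
\]
This is a scalar series for $i<p$ and an $m\times m$ matrix for $i=p$.

Define scalar currents by $B_i(u)v_i=b_i(u)v_{i+1}$ for $i<p$. The last current is the vector $\mathbf b(u)=B_p(u)v_p$, with components $b_\xi(u)=\langle\xi,\mathbf b(u)\rangle$ for $\xi\in V_{p+1}$. The component $b_\xi(u)$ is the root current of $y=v_p\langle\xi,\cdot\rangle-\xi\langle v_p,\cdot\rangle$, and $(\rho y)v_p=-\xi$. Currents at distinct non-adjacent nodes commute. For $i<p$, relations \eqref{iso:bb0} and \eqref{iso:bb1} read
\begin{gather*}
[b_i(u),b_i(v)]=-\frac{(b_i(u)-b_i(v))^2}{u-v}+\frac{h_i(v)-h_i(-u)}{u+v},\\
(u-v+\tfrac12)\,b_{i+1}(u)b_i(v)\equiv(u-v-\tfrac12)\,b_i(v)b_{i+1}(u),
\end{gather*}
where $b_p(u)$ stands for any $b_\xi(u)$. At the last node they read
\begin{equation}\label{BDI}
\big(u-v-\tfrac m2+1\big)\,\Gamma_{\xi\zeta}(u,v)\equiv-\langle\xi,\zeta\rangle\,\langle\mathbf b(u),\mathbf b(v)\rangle,
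\end{equation}
with
\begin{align*}
\Gamma_{\xi\zeta}(u,v)=[b_\xi(u),b_\zeta(v)]&+\frac{(b_\zeta(u)-b_\zeta(v))(b_\xi(u)-b_\xi(v))}{u-v}\\
&-\frac{\langle\zeta,(h_p(v)-h_p(-u))\xi\rangle}{u+v}.
\end{align*}
By \eqref{Gamma0} and covariance, $\Gamma_{\xi\zeta}(u,v)$ itself vanishes when $\langle\xi,\zeta\rangle=0$.

\begin{remark}
The pair of \cite{Re26b} is the case $m=2$. Then $c_p=0$, and the components of $\mathbf b(u)$ in an isotropic basis are, up to order, the two fork currents of that paper. The matrix $h_p(u)$ is diagonal in this basis \cite[Cor.~3.2]{Re26b}. So $\Gamma_{\xi\xi}=0$ is the $Y(\mf{sl}_2)$ relation found there for a fork current with itself. For any $m$, an isotropic vector $\xi$ gives $[\rho y,y]=0$. For $p\ge2$, relation \eqref{iso:S2} then reads $[b_{\xi,0},[b_{\xi,0},b_{p-1,0}]]=0$. This extends the zero mode of the Serre relation with a doubled fork node in \cite[Thm.~5.2]{Re26b} to all $q-p\ge2$.
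\end{remark}

\begin{thebibliography}{LWZ25b}

\bibitem[BK05]{BK05} J.~Brundan, A.~Kleshchev, \emph{Parabolic presentations of the Yangian $Y(\mf{gl}_n)$}, Comm. Math. Phys. 254 (2005).

\bibitem[BR17]{BR17} S.~Belliard, V.~Regelskis, \emph{Drinfeld $J$ presentation of twisted Yangians}, SIGMA 13 (2017).

\bibitem[CJLM25]{CJLM25} Z.~Chang, N.~Jing, M.~Liu, H.~Ma, \emph{Parabolic presentations of Yangian in types $B$ and $C$}, arXiv:2502.21211.

\bibitem[Dr88]{Dr88} V.~G.~Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. 36 (1988).

\bibitem[GR16]{GR16} N.~Guay, V.~Regelskis, \emph{Twisted Yangians for symmetric pairs of types B, C, D}, Math. Z. 284 (2016); arXiv:1407.5247.

\bibitem[HL26]{HL26} B.~Huang, K.~Lu, \emph{Quasi-split iYangians: minimalistic presentations and coideal structures}, arXiv:2609.08269.

\bibitem[JLM18]{JLM18} N.~Jing, M.~Liu, A.~Molev, \emph{Isomorphism between the $R$-matrix and Drinfeld presentations of Yangian in types $B$, $C$ and $D$}, Comm. Math. Phys. 361 (2018).

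\bibitem[Le93]{Le93} S.~Z.~Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. 12 (1993).

\bibitem[LPTTW]{LPTTW} K.~Lu, Y.-N.~Peng, L.~Tappeiner, L.~Topley, W.~Wang, \emph{Shifted twisted Yangians and finite $W$-algebras of classical type}, arXiv:2505.03316.

\bibitem[Lu26a]{Lu26a} K.~Lu, \emph{Minimalistic presentation and coideal structure of twisted Yangians}, arXiv:2511.07136.

\bibitem[Lu26b]{Lu26b} K.~Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

\bibitem[LWZ25a]{LWZ25a} K.~Lu, W.~Wang, W.~Zhang, \emph{A Drinfeld type presentation of twisted Yangians}, arXiv:2308.12254.

\bibitem[LWZ25b]{LWZ25b} K.~Lu, W.~Wang, W.~Zhang, \emph{Affine $\imath$quantum groups and twisted Yangians in Drinfeld presentations}, Comm. Math. Phys. 406 (2025).

\bibitem[LZ25]{LZ25} K.~Lu, W.~Zhang, \emph{A Drinfeld type presentation of twisted Yangians of quasi-split type}, arXiv:2408.06981.

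\bibitem[MR02]{MR02} A.~I.~Molev, E.~Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. 14 (2002); arXiv:math/0107213.

\bibitem[NW08]{NW08} K.-H.~Neeb, F.~Wagemann, \emph{The second cohomology of current algebras of general Lie algebras}, Canad. J. Math. 60 (2008).

\bibitem[Ol92]{Ol92} G.~I.~Olshanski, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, Lecture Notes in Math. 1510, Springer, 1992.

\bibitem[Re26a]{Re26a} V.~Regelskis, \emph{Twisted Yangians of split types BI, CI, DI and Drinfeld type current relations}, arXiv:2607.14692.

\bibitem[Re26b]{Re26b} V.~Regelskis, \emph{Twisted Yangians of quasi-split type DI and Drinfeld type current relations}, arXiv:2611.08357.

\end{thebibliography}

\end{document}
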